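\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\emax}{\textsf{MinEMax}}
\newcommand{\trunc}{\textsf{TruncatedTwoStage}}
\newcommand{\EM}{\mathcal{E}}
\newcommand{\TR}{\mathcal{T}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\ind}{\mathbf{1}}

\title{Less Preparation for the Expected Worst:\\ Direct Proofs of the \emax{} Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hershkowitz, Ravi and Singla gave approximation algorithms for five problems in which one pays the expected maximum cost of independently occurring scenarios: facility location, Steiner tree, spanning tree, minimum cut and $k$-center. Their proof passes to a truncated objective and then calls on six earlier rounding and structure theorems. We give a short proof that assumes none of the six. Its main steps split a Steiner tree scenario into single terminals, restructure a cut by one extremal choice, and build a spanning tree greedily. All of the algorithms are deterministic, and all four constant ratios improve.
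\end{abstract}

\section{Introduction}

A network operator can lay cable now or lease capacity later. Leased capacity can be moved from one demand to the next, so its price is set by the most expensive demand that occurs. Hershkowitz, Ravi and Singla~\cite{HRS} formalized this trade-off as the \emax{} model. Their main algorithmic theorem \cite[Theorem 1.2]{HRS} gives approximation guarantees for five classical problems in this model.

A complete proof of that theorem is spread over many papers. Besides a reduction to a truncated objective \cite[Theorem 1.1]{HRS}, it uses rounding theorems for stochastic facility location~\cite{RS}, Steiner tree~\cite{GRS} and spanning tree~\cite{DRS}, structure theorems for trees~\cite{DGRS} and cuts~\cite{GGPRS}, and a rounding theorem for $k$-median~\cite{CGTS}. We prove it from textbook facts about deterministic optimization. The simplifications are these.
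\begin{enumerate}
\item[(i)] For the four covering problems we optimize the expected maximum itself, with no surrogate.
\item[(ii)] For Steiner tree, the second-stage cost is within a factor $2$ of a sum over single terminals. There is then no fractional second-stage tree to round.
\item[(iii)] For spanning tree, one greedy cover replaces randomized rounding in both stages.
\item[(iv)] For min-cut, the structure theorem takes one paragraph, and nothing is rounded.
\item[(v)] For $k$-center, a single clustering suffices, with no call to $k$-median.
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{HRS} together with the six papers above; we know of no later proof of the full theorem. The statements of Lemmas~\ref{lem:tree} and~\ref{lem:cut} are due to Dhamdhere et al.~\cite{DGRS} and Golovin et al.~\cite{GGPRS}, respectively. Our proof of the former recasts their charging argument. To our knowledge, the use of Lemma~\ref{lem:split}, the proof of Lemma~\ref{lem:cut} and the spanning tree rounding are new. A randomized logarithmic guarantee for the robust spanning tree problem appears in~\cite{GKZ}. The remaining arguments adapt known techniques, which we credit where they are used.

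The truncated objective is the bound of Lai and Robbins~\cite{LR}, and its accuracy is an instance of the \emph{correlation gap}~\cite{ADSY}. We prove this in \S\ref{sec:trunc} by the known comparison of tail probabilities (see \cite[Propositions 1 and 3]{Kon}, where the Bernoulli case is credited to Pinelis). That proof is much shorter than the one in \cite{HRS}, but we claim no novelty for it.

\subsection{Models}

\paragraph{Two-Stage Covering.} There are $m$ explicitly listed scenarios. A solution buys a set $X_0$ in the first stage and a set $X_s$ for each $s\in[m]$, so that $X_0\cup X_s$ covers scenario $s$. Its \emph{cost vector} $v\in\mathbb{R}_{\ge0}^m$ records the cost of both stages in each scenario. We write $(O_0,O_1,\dots,O_m)$ for an optimal solution. For costs $c$ and a vector $x$ we write $c(x)=\sum_e c(e)x(e)$, and $\delta(W)$ denotes the edges with exactly one end in $W$.

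\paragraph{The Two Objectives.} Let $A$ contain each $s$ independently with probability $p_s$. A \emax{} problem and its \trunc{} version minimize, respectively,
\[
\EM(v):=\mathbb{E}\Big[\max_{s\in A}v_s\Big]
\qquad\text{and}\qquad
\TR(v):=\min_{B\ge0}\Big[B+\sum_s p_s(v_s-B)^+\Big],
\]
where an empty maximum is $0$. (Under the normalization $\sum_sp_s\ge1$ of \cite{HRS}, allowing $B<0$ changes nothing.) We assume that all $p_s$ are positive and that some solution has finite cost.

\subsection{Technical Results and Intuition}

We first recover the reduction of \cite{HRS}, which we need only for $k$-center.

\begin{theorem}\label{thm:trunc}
Every $\alpha$-approximate solution under $\TR$ is $\frac{\alpha}{1-1/e}$-approximate under $\EM$.
\end{theorem}

Our main theorem contains \cite[Theorem 1.2]{HRS}. Here $n$ is the number of vertices.

\begin{theorem}\label{thm:main}
The following \emax{} problems have deterministic polynomial-time approximation algorithms with the ratios in the last row.
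\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & UFL & Steiner tree & MST & Min-cut & $k$-center\\\hline
\cite{HRS} & $\frac{8}{1-1/e}$ & $\frac{30}{1-1/e}$ & $O(\log n+\log m)$ & $\frac{4}{1-1/e}$ & about $57$\\\hline
Here & $5$ & $24$ & $4+4\ln(mn^3)$ & $2$ & $\frac{12}{1-1/e}<19$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\noindent\textbf{Intuition.} The function $\EM$ is a maximum of linear functions, and sorting finds the largest one. So the objective is easy to handle, and the difficulty lies in how the second stage depends on the first. In each graph problem we replace this dependence by a formula. A Steiner terminal pays the smaller of a fixed penalty and its distance to the first-stage tree. A spanning tree pays an integral of component counts. A cut terminal pays either nothing or its minimum cut in the original graph.

The five columns are Theorems~\ref{thm:ufl}, \ref{thm:st}, \ref{thm:mst}, \ref{thm:cut} and~\ref{thm:kc}.

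\section{Reducing \emax{} to \trunc{}}\label{sec:trunc}

We compare the two objectives one cost level at a time.

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Let $q(\tau):=\sum_{s:v_s>\tau}p_s$. The bracket defining $\TR(v)$ equals $\int_0^B1\,d\tau+\int_B^\infty q(\tau)\,d\tau$. As $q$ is nonincreasing, it is minimized by the least $B\ge0$ with $q(B)\le1$. This $B$ lies in $\{0,v_1,\dots,v_m\}$ and gives $\TR(v)=\int_0^\infty\min(1,q(\tau))\,d\tau$. Concavity of $1-e^{-q}$, independence and the union bound give, in turn,
\[
(1-1/e)\min(1,q(\tau))\le1-e^{-q(\tau)}\le\Pr\Big[\max_{s\in A}v_s>\tau\Big]\le\min(1,q(\tau)).
\]
Integrating over $\tau\ge0$ yields
\begin{equation}\label{eq:sandwich}
(1-1/e)\,\TR(v)\le\EM(v)\le\TR(v).
\end{equation}
If $v$ is $\alpha$-approximate under $\TR$ and $v^*$ is optimal under $\EM$, then $\EM(v)\le\TR(v)\le\alpha\TR(v^*)\le\frac{\alpha}{1-1/e}\EM(v^*)$.
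\end{proof}

\section{Applications to Two-Stage Covering Problems}

This section proves the first four columns of Theorem~\ref{thm:main}.

\subsection{General Techniques}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] A rational LP with a polynomial-time separation oracle can be solved in polynomial time. A submodular function with a polynomial-time value oracle can be minimized in polynomial time~\cite{GLS}.
\item[(F2)] Let $N$ be a set of vertices in a graph with edge lengths $c\ge0$. Suppose $x\ge0$ and $x(\delta(W))\ge1$ whenever $W$ separates two vertices of $N$. Then a minimum spanning tree of $N$ under shortest-path distances has length at most $2c(x)$~\cite{GB}.
\end{enumerate}

Our \emph{first technique} puts $\EM$ into an LP exactly. It is the usual greedy formula for a Lov\'asz extension.

\begin{lemma}\label{lem:lp}
$\EM$ can be evaluated in polynomial time. If $v(x)\ge0$ is linear on a rational polytope with a polynomial-time separation oracle, then $\EM(v(x))$ can be minimized over that polytope in polynomial time.
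\end{lemma}
\begin{proof}
For an ordering $\prec$ of $[m]$, the first scenario in $A$ has expected cost $L_\prec(v)=\sum_sv_sp_s\prod_{s'\prec s}(1-p_{s'})$. This is at most $\EM(v)$, with equality if $\prec$ sorts $v$ in nonincreasing order. So we minimize $\eta$ subject to $\eta\ge L_\prec(v(x))$ for all $\prec$, and separate these constraints by sorting.
\end{proof}

Clearly $v'\le\alpha v$ coordinatewise implies $\EM(v')\le\alpha\EM(v)$. Hence, as in \cite{HRS}, it suffices to round a relaxation with loss $\alpha$ in every scenario. All LP variables below lie in $[0,1]$.

Our \emph{second technique} is standard filtering~\cite{LV,STA}. Take a finite family of points in a metric $d$, possibly with repetitions, with radii $\rho_j\ge0$. Scan it by nondecreasing radius. If some point $i$ already kept has $d(i,j)\le\lambda\rho_j$, set $\pi(j):=i$. Otherwise keep $j$ and set $\pi(j):=j$. The kept points form the \emph{$\lambda$-net} $N$. By construction,
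\begin{align}
&d(i,j)>\lambda\max(\rho_i,\rho_j)&&\text{for distinct }i,j\in N,\label{eq:far}\\
&d(j,\pi(j))\le\lambda\rho_j\quad\text{and}\quad\rho_{\pi(j)}\le\rho_j&&\text{for all }j.\label{eq:near}
\end{align}
We write $\Ball(j,\rho)$ for the closed ball of radius $\rho$ about $j$.

\subsection{Uncapacitated Facility Location}

\begin{defn}[\emax{} UFL]
Facilities and clients lie in a metric $d$, and scenario $s$ is a set $S_s$ of clients. Opening facility $i$ costs $f_0(i)$ in the first stage and $f_s(i)$ in scenario $s$. The cost of scenario $s$ is $f_0(X_0)+f_s(X_s)+\sum_{j\in S_s}d(j,X_0\cup X_s)$.
\end{defn}

We assign each demand to one stage, as Shmoys and Swamy do~\cite{SS}, and then round as in~\cite{STA}. The ratio $5$ was known in the demand-robust model~\cite{DGRS}.

The LP has opening vectors $y_0,\dots,y_m$, fixed to zero where the opening cost is infinite. Each \emph{demand} $(s,j)$ with $j\in S_s$ has a probability distribution $z_{sj}\le y_0+y_s$ on the facilities. Let $C_{sj}:=\sum_iz_{sj}(i)d(i,j)$. We minimize $\EM(v)$ for $v_s:=f_0(y_0)+f_s(y_s)+\sum_{j\in S_s}C_{sj}$.

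\begin{theorem}\label{thm:ufl}
\emax{} UFL has a $5$-approximation.
\end{theorem}
\begin{proof}
Give demand $(s,j)$ the ball of radius $\frac53C_{sj}$ about $j$. By Markov's inequality this ball has $z_{sj}$-mass at least $\frac25$. So it has $y_a$-mass at least $\frac15$ for some $a\in\{0,s\}$; assign the demand to such an $a$.

For each $a\in\{0,\dots,m\}$ take the $2$-net of the demands assigned to $a$. Let $X_a$ contain the $f_a$-cheapest facility in the ball of each net point. These balls are disjoint by \eqref{eq:far}, so $f_a(X_a)\le5f_a(y_a)$. By \eqref{eq:near}, demand $(s,j)$ is within $3\cdot\frac53C_{sj}=5C_{sj}$ of $X_0\cup X_s$.
\end{proof}

\subsection{Steiner Tree}

\begin{defn}[\emax{} Steiner tree]
A connected graph $G=(V,E)$ has edge costs $c\ge0$ and a root $r$. Scenario $s$ has terminals $S_s\subseteq V\setminus\{r\}$ and an inflation factor $\sigma_s>0$. The edges $X_0\cup X_s$ must connect $S_s$ to $r$, and the scenario costs $c(X_0)+\sigma_sc(X_s)$.
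\end{defn}

Call a subgraph \emph{rooted} if it is connected and contains $r$. We first show that a rooted first stage loses only a factor $2$.

\begin{lemma}\label{lem:tree}
There is a rooted $T$ with $c(T)\le2c(O_0)$ such that, for every $s$, adding edges of cost at most $2c(O_s)$ to $T$ connects $S_s$ to $r$.
\end{lemma}
\begin{proof}
Choose a rooted $T$ minimizing $c(T)-2c(T\cap O_0)$. The single vertex $r$ has value $0$, so $c(T)\le2c(O_0)$. The component of $r$ in $T\cup O_0\cup O_s$ is rooted and contains $T$ and $S_s$. Let $F$ be its set of edges outside $T$. Minimality gives $c(F)\ge2c(F\cap O_0)$, and hence $c(F)\le2c(F\setminus O_0)\le2c(O_s)$.
\end{proof}

Next we split each scenario into single terminals. Let $d$ be the shortest-path metric, and let $M_s$ be a minimum spanning tree of $S_s\cup\{r\}$ under $d$, rooted at $r$. Let $\xi_{st}$ be the distance from $t\in S_s$ to its parent in $M_s$. These are Bird's cost shares~\cite{Bird}, which were used for stochastic Steiner tree in~\cite{GPRS}. Define
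\[
g_s(T):=\sum_{t\in S_s}\min\big(\xi_{st},\,d(t,T)\big).
\]

\begin{lemma}\label{lem:split}
Let $T$ be rooted. One can efficiently connect $S_s$ to $r$ by adding edges of cost at most $g_s(T)$ to $T$. Conversely, if $T\cup F$ connects $S_s$ to $r$, then $g_s(T)\le2c(F)$.
\end{lemma}
\begin{proof}
Let each terminal buy a shortest path to its parent or to $T$, whichever is nearer. By induction on depth in $M_s$, every terminal reaches $r$.

For the converse, let $K$ be a component of $(V,F)$ whose set $C$ of terminals from $S_s$ is nonempty. Then $K$ contains a vertex $u$ of $T$. Let $t^*\in C$ have least depth in $M_s$. In a spanning tree of $K$, walk from $t^*$ to $u$ using the edges of the $t^*$--$u$ path once and all other edges twice. Shortcutting this walk gives a path with vertex set $C$ and length at most $2c(K)-d(t^*,T)$.

Deleting the parent edges of $C\setminus\{t^*\}$ splits $M_s$ into subtrees with exactly one vertex of $C$ each. Our path reconnects them. Since $M_s$ is minimum,
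\[
\sum_{t\in C\setminus\{t^*\}}\xi_{st}\le2c(K)-d(t^*,T).
\]
So $C$ contributes at most $2c(K)$ to $g_s(T)$. Now sum over $K$.
\end{proof}

Only the first stage remains to be chosen, and we choose it as in connected facility location~\cite{GKKRY,GRS}. The LP has an edge vector $x$ and, for each terminal $t$, a probability distribution $z_t$ on $V$. It minimizes $\EM(v)$, where
\begin{gather*}
v_s:=\frac12c(x)+\frac{\sigma_s}{4}\sum_{t\in S_s}\sum_{u\in V}z_t(u)\min\big(\xi_{st},d(t,u)\big),\\
\text{subject to}\qquad x(\delta(W))\ge z_t(W)\qquad\text{for all $t$ and all }W\subseteq V\setminus\{r\}.
\end{gather*}
To separate the constraints for $t$, join a new source to each $u$ with capacity $z_t(u)$ and test whether the minimum source--$r$ cut is at least $1$.

\begin{theorem}\label{thm:st}
\emax{} Steiner tree has a $24$-approximation.
\end{theorem}
\begin{proof}
Let $x$ indicate the subgraph of Lemma~\ref{lem:tree}, and let $z_t$ indicate its vertex nearest to $t$. This point is feasible, and Lemmas~\ref{lem:tree} and~\ref{lem:split} give $v_s\le c(O_0)+\sigma_sc(O_s)$. So the LP value is at most the optimum.

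Now let $(x,z)$ be optimal for the LP. Let $\rho_t$ be the least radius with $z_t(\Ball(t,\rho_t))\ge\frac13$, and set $\rho_r:=0$. Let $N$ be the $4$-net of $r$ and all terminals, with $r$ scanned first. In the first stage we buy a minimum spanning tree of $N$ under $d$, realized by shortest paths. Call this rooted subgraph $T$. We complete each scenario by Lemma~\ref{lem:split}.

\emph{First stage.} By \eqref{eq:far}, the balls $\Ball(j,\rho_j)$ for $j\in N$ are disjoint, and those of $i$ and $j$ are at distance at least $d(i,j)/2$. Contract each ball. Distances within $N$ shrink by a factor of at most $2$, as one sees by splitting a path at the contracted vertices it visits. Any cut separating two contracted vertices has a terminal's whole ball on the side without $r$, so it has $x$-mass at least $\frac13$. Applying (F2) to $3x$ in the contracted graph gives $c(T)\le2\cdot2\cdot3c(x)=12c(x)$.

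\emph{Second stage.} We have $d(t,T)\le4\rho_t$ by \eqref{eq:near}, and $z_t$ puts mass at least $\frac23$ at distance $\rho_t$ or more from $t$. Therefore
\[
\min\big(\xi_{st},d(t,T)\big)\le4\min(\xi_{st},\rho_t)\le6\sum_uz_t(u)\min\big(\xi_{st},d(t,u)\big).
\]
So scenario $s$ costs at most $c(T)+\sigma_sg_s(T)\le24v_s$.
\end{proof}

\subsection{MST}

\begin{defn}[\emax{} MST]
A connected simple graph $G=(V,E)$ on $n$ vertices has edge costs $c_0,c_1,\dots,c_m\ge0$. The edges $X_0\cup X_s$ must connect $V$, and scenario $s$ costs $c_0(X_0)+c_s(X_s)$.
\end{defn}

We use the cut constraints of \cite{DRS,HRS}, which are separated by minimum cuts: $(x_0+x_s)(\delta(W))\ge1$ for all $s$ and all $\emptyset\ne W\subsetneq V$. We minimize $\EM(v)$ for $v_s:=c_0(x_0)+c_s(x_s)$. The rounding is a greedy submodular cover, with the usual analysis~\cite{Wol}.

\begin{theorem}\label{thm:mst}
\emax{} MST has a $(4+4\ln(mn^3))$-approximation.
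\end{theorem}
\begin{proof}
Let $\kappa_{s\tau}(X)+1$ be the number of components of $(V,\,X\cup\{e:c_s(e)\le\tau\})$, and let $\mu_{s\tau}:=x_s(\{e:c_s(e)>\tau\})$. Define
\[
\Phi(X):=\sum_{s\in[m]}\ \sum_{\tau\in\{0\}\cup\{c_s(e):e\in E\}}\big(\kappa_{s\tau}(X)-\lfloor4\mu_{s\tau}\rfloor\big)^+ .
\]
Each term is a nonincreasing integer function of $X$, and $\Phi(\emptyset)\le mn^3$.

Suppose $\Phi(X_0)=0$. Then $\kappa_{s\tau}(X_0)\le4\mu_{s\tau}$ for all $\tau\ge0$, since both sides change only at edge costs. Kruskal's algorithm completes $X_0$ in scenario $s$ using exactly $\kappa_{s\tau}(X_0)$ edges of cost above $\tau$. Hence
\[
c_s(X_s)=\int_0^\infty\kappa_{s\tau}(X_0)\,d\tau\le4\int_0^\infty\mu_{s\tau}\,d\tau=4c_s(x_s).
\]

It remains to reach $\Phi=0$ cheaply. Consider a positive term of $\Phi(X)$ and drop its subscripts, so that $\kappa>4\mu$. Summing the cut constraints of its $\kappa+1$ components shows that the edges between them have $(x_0+x_s)$-mass at least $\kappa/2$. These edges all have $c_s(e)>\tau$, so their $x_0$-mass is at least $\kappa/2-\mu\ge\kappa/4$. Adding any one of them to $X$ lowers the term by $1$. Writing $\Delta_e:=\Phi(X)-\Phi(X\cup\{e\})$ and summing over terms, we get $\sum_ex_0(e)\Delta_e\ge\Phi(X)/4$.

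So while $\Phi(X)>0$, some edge has $\Delta_e>0$ and $c_0(e)\le4c_0(x_0)\Delta_e/\Phi(X)$. Starting from $X=\emptyset$, add such edges until $\Phi=0$. The fractions $\Delta_e/\Phi(X)$ sum to at most $\sum_{i=1}^{\Phi(\emptyset)}1/i\le1+\ln(mn^3)$, which bounds the first-stage cost as claimed.
\end{proof}

\subsection{Min-Cut}

\begin{defn}[\emax{} min-cut]
An undirected graph $G=(V,E)$ has edge costs $c\ge0$ and a root $r$. Scenario $s$ has a terminal $t_s\ne r$ and an inflation factor $\sigma_s>0$. Deleting $X_0\cup X_s$ must separate $t_s$ from $r$, and the scenario costs $c(X_0)+\sigma_sc(X_s)$.
\end{defn}

Let $\lambda_s$ be the cost of a minimum $r$--$t_s$ cut in $G$. Following \cite{GGPRS,HRS}, we buy $\delta(W)$ in the first stage for some $W\subseteq V\setminus\{r\}$, and a minimum $r$--$t_s$ cut of $G$ whenever $t_s\notin W$. This solution has costs
\[
v_s(W):=c(\delta(W))+\sigma_s\lambda_s\ind[t_s\notin W].
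\]
An extremal choice like that of Lemma~\ref{lem:tree} shows that a good $W$ exists.

\begin{lemma}\label{lem:cut}
Some $W\subseteq V\setminus\{r\}$ has $c(\delta(W))\le2c(O_0)$ and satisfies $\lambda_s\le2c(O_s)$ whenever $t_s\notin W$.
\end{lemma}
\begin{proof}
Choose $W\subseteq V\setminus\{r\}$ minimizing
\[
h(W):=c(\delta(W))-2c(\{e\in O_0:e\text{ has an end in }W\}).
\]
The first claim follows from $h(W)\le h(\emptyset)=0$. For $t_s\notin W$, let $D$ be the component of $t_s$ after deleting the vertices $W$ and the edges $O_0\cup O_s$. Then $r\notin D$. Split $\delta(D)$ into the edges $P$ that go to $W$, the other edges $Q$ that lie in $O_0$, and the rest $R\subseteq O_s$. By minimality,
\[
0\le h(W\cup D)-h(W)\le\big(c(Q)+c(R)-c(P)\big)-2c(Q).
\]
Thus $\lambda_s\le c(P)+c(Q)+c(R)\le2c(R)\le2c(O_s)$.
\end{proof}

\begin{theorem}\label{thm:cut}
\emax{} min-cut has a $2$-approximation.
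\end{theorem}
\begin{proof}
For fixed $A\ne\emptyset$, the function $\max_{s\in A}v_s(W)$ is the sum of $c(\delta(W))$ and $\max\{\sigma_s\lambda_s:s\in A,\ t_s\notin W\}$. Both are submodular in $W$, the second because it is a maximum of nonnegative weights over the complement of $W$. So $\EM(v(W))$ is submodular, and (F1) and Lemma~\ref{lem:lp} let us minimize it. By Lemma~\ref{lem:cut} the minimum is at most twice the optimum.
\end{proof}

\section{\emax{} $k$-Center}

This section proves the last column of Theorem~\ref{thm:main}.

\begin{defn}[\emax{} $k$-center]
Each scenario $s$ is a point of a finite metric $d$. A solution is a set $X$ of at most $k$ points, where $k\ge1$, and scenario $s$ costs $d(s,X)$.
\end{defn}

We truncate distances, following Chakrabarty and Swamy~\cite{CS} and \cite{HRS}. We then apply the nearest-neighbor step of Charikar et al.~\cite{CGTS} directly to a net.

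For a threshold $B$, the LP has an opening vector $y$ with $\sum_iy(i)\le k$ and a probability distribution $z_s\le y$ for each $s$. It minimizes
\[
L:=B+\sum_sp_s\varepsilon_s,\qquad\text{where}\quad\varepsilon_s:=\sum_iz_s(i)\big(d(s,i)-B\big)^+.
\]
We solve it for $B=0$ and for each pairwise distance $B$, and keep the solution with least $L$. One of these thresholds attains $\TR$ for the optimal solution, so $L\le\mathrm{OPT}/(1-1/e)$ by \eqref{eq:sandwich}.

\begin{theorem}\label{thm:kc}
\emax{} $k$-center has a $\frac{12}{1-1/e}$-approximation.
\end{theorem}
\begin{proof}
Let $N$ be the $4$-net of the scenarios with radii $\rho_s:=B+\varepsilon_s$, and let $w_j:=\sum_{s:\pi(s)=j}p_s$. We will open $X:=N\setminus Z$. If $|N|\le k$ we take $Z=\emptyset$. Otherwise $Z$ must contain $\ell:=|N|-k$ points, which we choose as follows.

Let $D_j$ be the distance from $j\in N$ to the nearest other point of $N$, so $D_j>4\rho_j$ by \eqref{eq:far}. Let $u_j$ be the mass that $z_j$ puts at distance $D_j/2$ or more from $j$. Then
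\[
u_j\le\tfrac12,\qquad u_jD_j\le4\varepsilon_j,\qquad\sum_{j\in N}u_j\ge\ell.
\]
The first bound is Markov's inequality, as the mean distance under $z_j$ is at most $\rho_j$. The second holds because $D_j/2-B\ge D_j/4$. The third holds because the open balls of radius $D_j/2$ about the points $j\in N$ are disjoint and have $y$-mass at least $1-u_j$.

Two-color a minimum spanning tree of $N$. Each point is adjacent in this tree to one of its nearest neighbors, which therefore has the other color. Some color class $Q$ has $\sum_{j\in Q}2u_j\ge\ell$. Since each $2u_j$ lies in $[0,1]$, we have $|Q|\ge\ell$, and the set $Z$ of the $\ell$ points of $Q$ with least $w_jD_j$ satisfies
\[
\sum_{j\in Z}w_jD_j\le\sum_{j\in Q}2u_jw_jD_j\le8\sum_{j\in N}w_j\varepsilon_j\le8\sum_sp_s\varepsilon_s.
\]
The last step uses $\varepsilon_{\pi(s)}\le\varepsilon_s$, from \eqref{eq:near}.

Each $j\in Z$ has an open center at distance $D_j$. So $d(s,X)$ is at most $4B+4\varepsilon_s$, plus $D_{\pi(s)}$ if $\pi(s)\in Z$. Taking out the common term $4B$ and bounding the remaining maximum by a sum, the expected cost is at most
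\[
4B+4\sum_sp_s\varepsilon_s+\sum_{j\in Z}w_jD_j\le12L.\qedhere
\]
\end{proof}

\end{document}
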